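\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A Short Proof of the Theorem on $p$-Root Pairs]{A Short Proof of the Wang--Zheng Theorem on $p$-Root Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2024, Wang--Zheng introduced $p$-root pairs to study symplectic actions of finite groups $G$ on supersingular K3 surfaces in odd characteristic $p$. Their main theorem restricts the root lattices and groups in such pairs, and its proof depends on the H\"ohn--Mason classification of fixed-point sublattices of the Leech lattice. We give a one-page proof from textbook facts on root systems. A separate short argument recovers their geometric consequences in optimal form: the exponent of $p$ in $|G|$ is at most $6,3,1,1$ for $p=3,5,7,11$, and is zero for $p\ge 13$.
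\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The finite groups of symplectic automorphisms of complex K3 surfaces were determined by Mukai \cite{Muk88}. In characteristic $p>0$ one must also consider wild actions, those for which $p$ divides the order of the group. Dolgachev--Keum \cite{DK09} proved that these exist only for $p\le 11$, and Ohashi--Sch\"utt \cite{OS24} classified the groups on the supersingular K3 surface of Artin invariant one. To reach higher Artin invariants, Wang--Zheng \cite{WZ24} passed to an overlattice of the N\'eron--Severi lattice and studied the action on the roots that appear there. This led them to $p$-root pairs.

In this paper, we derive their main theorem on these pairs from one elementary lemma about the sum of an orbit of roots.

We first set up the notation. The letter $p$ always denotes an odd prime. A root is a vector of norm $2$, and a root lattice is a positive definite even lattice generated by its roots. Its Weyl group is written $W(R)$. When a finite group $G$ acts on a lattice $L$, we write $L^G$ for the fixed sublattice and $S_G(L)=(L^G)^\perp\subset L$.

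\begin{definition}[{\cite[Definition 1.4]{WZ24}}]
For a root lattice $R$ and a subgroup $H\le\Aut(R)$, put
\[
R^\#=pR+\sum_{g\in H}(g-1)R.
\]
If no root lies in $R^\#$, then $(H,R)$ is a \emph{pseudo $p$-root pair}. If also $R^H=\{0\}$, it is a \emph{$p$-root pair}.
\end{definition}

The theorem to be proved is \cite[Theorem 1.5]{WZ24}. We state it together with the refinements in Lemmas 5.2, 5.19 and Proposition 5.23 of that paper.

\begin{theorem}[Wang--Zheng]\label{thm:main}
Every $p$-root pair $(H,R)$ has the following properties.
\begin{enumerate}
\item For $R=A_m$, the number $m+1$ is a power of $p$ (Proposition \ref{prop:A}).
\item For $R=D_m$ with $m\ge4$, one has $m=4$ and $p=3$ (Proposition \ref{prop:DE}).
\item For $R$ of type $E$, the pair $(R,p)$ is $(E_6,3)$, $(E_8,3)$ or $(E_8,5)$. So type $E$ does not occur for $p\ge7$ (Proposition \ref{prop:DE}).
\item The order of $H\cap W(R)$ is a power of $p$ (Proposition \ref{prop:W}).
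\end{enumerate}
Parts (1)--(3) also hold for each irreducible component of $R$ (\S\ref{subsec:reducible}), and part (4) holds for all pseudo $p$-root pairs.
\end{theorem}

Every case allowed by (1)--(3) occurs, see Example \ref{ex:existence}.

Write $\nu_p(G)$ for the exponent of $p$ in $|G|$, called the wild degree. For symplectic actions on supersingular K3 surfaces, Wang--Zheng deduce that $\nu_p(G)\le 14,6,3,1$ when $p=3,5,7,11$, and that $\nu_p(G)=0$ when $p\ge13$ \cite[\S6]{WZ24}. That deduction uses the Leech lattice a second time. We avoid this use as well, and obtain the best possible bounds.

\begin{proposition}\label{prop:wild}
If $G$ is a finite group of symplectic automorphisms of a supersingular K3 surface over an algebraically closed field of characteristic $p$, then $\nu_p(G)$ is bounded as follows:
\[
\begin{array}{c|ccccc}
p&3&5&7&11&\ge13\\ \hline
\nu_p(G)\le&6&3&1&1&0
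\end{array}
\]
\end{proposition}

By \cite[Theorem 1.2]{OS24}, equality is attained for $p=3,5,7,11$ by the groups $U_4(3)$, $U_3(5)$, $2^4{:}A_7$ and $M_{22}$. The bounds for $p\ge11$ go back to Dolgachev--Keum \cite{DK09,DK09J}. Those for $p=7$ and $p=5$ were recently proved by Wang--Zheng \cite[Theorem 4.1]{WZ26} and Nukui \cite[Theorem 5.1]{Nuk26}, both using the H\"ohn--Mason classification \cite{HM16}. The bound for $p=3$ appears to be new. The realization criterion and the results on tame actions in \cite[Propositions 1.1--1.3]{WZ24} are independent of $p$-root pairs, and we neither use nor reprove them.

We now compare our arguments with earlier ones. In \cite[\S5]{WZ24}, part (4) of Theorem \ref{thm:main} is proved last, one type at a time. Type $E$ requires an embedding theorem for the Leech lattice and the list of $290$ sublattices in \cite{HM16}. Type $D_4$ requires the conjugacy classes of subgroups of order $3$ in $\Aut(D_4)$, and type $A$ is split according to whether $H\le W(R)$. Here part (4) comes first and needs no classification, because a subgroup of order prime to $p$ preserves a Weyl chamber. In type $A_m$ we show directly that $R/R^\#$ has $m+1$ elements. For $D_4$, $E_6$ and $E_8$ it is enough to count the roots.

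Averaging over the group already appears in \cite[Lemma 5.16]{WZ24}, and our Lemma \ref{lem:orbit} is a version of it for a single orbit. Our treatment of $D_m$, $m\ge5$, condenses their Lemma 5.9, and the passage to components is their Lemma 5.2. Part (4) is closely related to Steinberg's results on component groups of centralizers in reductive groups \cite{Ste75}, which we do not use. For Proposition \ref{prop:wild} we combine two known techniques. The first is to apply a sphere packing bound to $S_G(L)$, as in Giovenzana--Grossi--Onorati--Veniani \cite{GGOV24}; see also \cite{AS26,FWZ26}. The second is to bound a group order through character values, which goes back to Blichfeldt \cite{Bli04} and is used for K3 surfaces in \cite{Muk88,DK09,WZ26}.

\medskip
\noindent\textbf{Structure of the paper}:
\S\ref{sec:lat} lists the standard facts behind Theorem \ref{thm:main}, and \S\ref{sec:pairs} proves it. \S\ref{sec:K3} turns to K3 surfaces and proves Proposition \ref{prop:wild}. Nothing in \S\ref{sec:K3} is needed for Theorem \ref{thm:main}.

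\section{Lattice-Theoretical Preliminaries}\label{sec:lat}

A root lattice is the orthogonal sum of its irreducible components, which are of type $A$, $D$ or $E$ and are permuted by every isometry. We use the following facts from \cite[Chapter VI, \S1.5 and Planches]{Bou68} and \cite[Chapter 4]{CS99}. The vectors $e_i$ are orthonormal.

\begin{itemize}
\item[(R1)] The Weyl chambers are the connected components of the complement in $R\otimes\BR$ of the hyperplanes orthogonal to roots. The group $W(R)$ permutes them simply transitively.
\item[(R2)] The roots of $A_m$ are the $e_i-e_j$ with $0\le i\ne j\le m$. The roots of $D_m$ are the $\pm e_i\pm e_j$ with $1\le i<j\le m$. For $m\ge5$, every isometry of $D_m$ is a signed permutation of the $e_i$.
\item[(R3)] The lattices $D_4$, $E_6$, $E_8$ have $24$, $72$, $240$ roots, and $\Aut(E_7)=W(E_7)$.
\end{itemize}

We also recall a familiar parity statement.

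\begin{lemma}\label{lem:parity}
If a group $K$ of odd order acts on a lattice $L$, then $\rank L^K\equiv\rank L\pmod 2$.
\end{lemma}
\begin{proof}
We have $|K|\rank L^K=\sum_{g\in K}\tr(g)$. The elements $g\ne1$ fall into pairs $\{g,g^{-1}\}$ with equal integer traces, and $\tr(1)=\rank L$.
\end{proof}

\section{$p$-Root Pairs}\label{sec:pairs}

Let $(H,R)$ be a pseudo $p$-root pair. The quotient $V=R/R^\#$ is a finite $\BF_p$-vector space, and we write $\bar x$ for the class of $x\in R$. By definition,
\begin{equation}\label{eq:basic}
\overline{gx}=\bar x\quad\text{for all }g\in H,\ x\in R,
\qquad\qquad
\bar\alpha\ne0\quad\text{for all roots }\alpha.
\end{equation}

\begin{lemma}\label{lem:orbit}
Let $K\le H$, and let $O$ be the $K$-orbit of a root $\alpha$ orthogonal to $R^K$. Then the elements of $O$ sum to zero, and $p$ divides $|O|$.
\end{lemma}
\begin{proof}
The sum lies in $R^K$ and is orthogonal to $R^K$, so it is zero. Its class in $V$ is $|O|\bar\alpha$, and $\bar\alpha\ne0$.
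\end{proof}

For a $p$-root pair, the lemma applies to the $H$-orbit of every root.

\subsection{Intersection with the Weyl Group}

\begin{proposition}\label{prop:W}
For every pseudo $p$-root pair, the order of $H\cap W(R)$ is a power of $p$.
\end{proposition}
\begin{proof}
Let $K\le H\cap W(R)$ have order prime to $p$. Its orbits have length prime to $p$, so by Lemma \ref{lem:orbit} no root is orthogonal to $R^K$. A general vector of $R^K\otimes\BR$ therefore lies in a Weyl chamber. The group $K$ preserves this chamber, so $K=1$ by (R1). Cauchy's theorem finishes the proof.
\end{proof}

\subsection{$p$-Root Pairs of Type $A$}

\begin{proposition}\label{prop:A}
For a $p$-root pair $(H,A_m)$, one has $m+1=|V|$, which is a power of $p$.
\end{proposition}
\begin{proof}
Put $x_i=\overline{e_i-e_0}$ and $B=\{x_0,\dots,x_m\}$. The $x_i$ generate $V$, they are distinct by \eqref{eq:basic}, and $x_0=0$.

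Let $i\ne j$. The $H$-orbit of $e_i-e_j$ sums to zero, so it contains a root with positive $e_j$-coordinate, say $e_j-e_k$. By \eqref{eq:basic} we get $x_i-x_j=x_j-x_k$, and hence
\[
2x_j-x_i\in B.
\]
This also holds for $i=j$. Taking $j=0$ gives $-B=B$, and so $B+2x_j=B$ for every $j$. As $p$ is odd, the elements $2x_j$ generate $V$. Thus $B=V$.
\end{proof}

\subsection{$p$-Root Pairs of Types $D$ and $E$}

\begin{proposition}\label{prop:DE}
For a $p$-root pair with $R$ of type $D$ or $E$, the pair $(R,p)$ is one of $(D_4,3)$, $(E_6,3)$, $(E_8,3)$, $(E_8,5)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:orbit}, $p$ divides the number of roots. For $D_4$, $E_6$, $E_8$ this number is $24$, $72$, $240$, which leaves only the listed primes.

If $R=E_7$, then $H\le W(R)$ has odd order by Proposition \ref{prop:W}. So $R^H$ has odd rank by Lemma \ref{lem:parity}, contradicting $R^H=\{0\}$.

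If $R=D_m$ with $m\ge5$, put $y_i=\overline{2e_i}$. For $i\ne j$ we have $y_i\pm y_j=2\,\overline{(e_i\pm e_j)}\ne0$. In particular some $y_i$ is nonzero, and then $y_i\ne-y_i$ as well. So $2e_i$ is the only vector of class $y_i$ among $\pm2e_1,\dots,\pm2e_m$. The group $H$ permutes these vectors and preserves classes. Hence it fixes $2e_i$, again contradicting $R^H=\{0\}$.
\end{proof}

\subsection{Reducible $p$-Root Pairs}\label{subsec:reducible}

Let $(H,R)$ be a $p$-root pair, let $R_1$ be a component of $R$, and let $H_1$ be the image in $\Aut(R_1)$ of its stabilizer. Then $R_1^\#\subset R^\#$ contains no root. If $v\in R_1^{H_1}$, the $R_1$-component of $\sum_{g\in H}gv=0$ is a positive multiple of $v$, so $v=0$. Thus $(H_1,R_1)$ is a $p$-root pair, and Propositions \ref{prop:A} and \ref{prop:DE} apply to it. This completes the proof of Theorem \ref{thm:main}.

\begin{example}\label{ex:existence}
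Standard constructions realize all the cases left by the theorem. For $(D_4,3)$ and $(E_8,5)$, compare \cite[Lemma 5.15, Proposition 5.22]{WZ24}.

If $m+1=p^n$, index the coordinates of $A_m$ by $\BF_p^n$, and let $H=\BF_p^n$ act by translations. Then $R^H=\{0\}$. The homomorphism $\sum a_ue_u\mapsto\sum a_uu\in\BF_p^n$ vanishes on $R^\#$ and on no root.

In the other four cases, $R$ has an isometry $g$ of order $p$ without the eigenvalue $1$. For $D_4$, viewed as the Hurwitz quaternions, take multiplication by a primitive cube root of unity. For the rest, use the sublattices $A_2^3\subset E_6$, $A_2^4\subset E_8$, $A_4^2\subset E_8$, and take the product of one $p$-cycle from the Weyl group of each summand. Put $H=\langle g\rangle$. Since $px=\sum_{i=0}^{p-1}(x-g^ix)$, we have $R^\#=(1-g)R$. As $p\le5$, each eigenvalue $\zeta$ of $g$ has $|1-\zeta|>1$. So $1-g$ strictly lengthens every nonzero vector, and $R^\#$ contains no root.
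\end{example}

\section{Supersingular K3 Surfaces}\label{sec:K3}

\subsection{N\'eron--Severi Lattices}

Let $X$ be a K3 surface over an algebraically closed field of characteristic $p$. Assume that $X$ is supersingular, so that $N=\NS(X)$ is an even lattice of signature $(1,21)$. Let $G$ be a finite group of symplectic automorphisms of $X$, that is, automorphisms acting trivially on $H^0(X,\omega_X)$. We need three facts.

\begin{itemize}
\item[(K1)] The action of $G$ on $N$ is faithful \cite[\S8]{RS81}.
\item[(K2)] The action of $G$ on $N^\vee/N$ is trivial \cite{Nyg80}, \cite[Proposition 3.1]{Jan16}; see also \cite[Theorem 3.1]{OS24}.
\item[(K3)] The lattice $S_G(N)$ is negative definite, has rank at most $21$, and has no vector of norm $-2$.
\end{itemize}
For (K3), note that the orbit sum of an ample class is an ample class in $N^G$, while a class of norm $-2$ is effective up to sign by Riemann--Roch.

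\begin{remark}
This is how $p$-root pairs arise in \cite[Proposition 1.6]{WZ24}. One has $pN^\vee\subset N$ \cite{Art74}. Let $M$ be an even lattice with $N\subset M\subset N^\vee$; it is $G$-stable by (K2). Let $R$ be spanned by the vectors of norm $-2$ in $S_G(M)$. Then $R^\#\subset N\cap S_G(M)=S_G(N)$. By (K3), after reversing the sign, $R$ and the image of $G$ form a $p$-root pair. If $p\nmid|G|$, Lemma \ref{lem:orbit} gives $R=0$.
\end{remark}

\subsection{Elements of $p$-Power Order}

We use Rogers' bound \cite{Rog58}: a packing of unit balls in $\BR^r$ has at most $\delta_r$ centers per unit volume. The values below are rounded up from \cite[Table 1.2]{CS99} (see also \cite[Table 3]{CE03}), and $d_r=\lfloor\delta_r^{-2}\rfloor$.
\[
\begin{array}{c|ccccccccc}
r&2&4&6&8&10&12&14&16&18\\ \hline
\delta_r&0.29&0.14&0.09&0.07&0.06&0.07&0.09&0.12&0.19\\
d_r&11&51&123&204&277&204&123&69&27
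\end{array}
\]

Let $g\in G$ be a nontrivial element of $p$-power order, and put $S=S_{\langle g\rangle}(N)$ and $r=\rank S$. The characteristic polynomial of $g$ on $S$ is a product of cyclotomic polynomials $\Phi_{p^j}$ with $j\ge1$. Let $k$ be the number of factors, counted with multiplicity. Then $r$ is even, $k\ge1$ by (K1), and $r\le20$ by (K3).

\begin{lemma}\label{lem:packing}
If $r\le18$, then $p^k\ge d_r$. If $g$ has order $p$, then $k(p+1)\ge24$.
\end{lemma}
\begin{proof}
Since $S$ is primitive in $N$, each $y\in S^\vee$ is the orthogonal projection of some $x\in N^\vee$. The difference $x-y$ is fixed by $g$, so $(1-g)y=(1-g)x$. By (K2) this vector lies in $N\cap(S\otimes\BQ)=S$. Using $\Phi_{p^j}(1)=p$, we obtain
\[
|\det S|=[S^\vee:S]\le[S^\vee:(1-g)S^\vee]=p^k.
\]
By (K3), the nonzero vectors of $S(-1)$ have norm at least $4$. The unit balls centered at the points of $S(-1)$ therefore form a packing, with $|\det S|^{-1/2}$ centers per unit volume. For $r\le18$ this gives $p^k\ge|\det S|\ge d_r$.

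If $g$ has order $p$, then $r=k(p-1)$. The pairs $(r,p^k)$ with $k(p+1)<24$ are
\begin{gather*}
(2,3),\ (4,9),\ (6,27),\ (8,81),\ (10,243);\qquad (4,5),\ (8,25),\ (12,125);\\
(6,7),\ (12,49);\qquad (10,11);\qquad (12,13);\qquad (16,17);\qquad (18,19).
\end{gather*}
Each of them has $p^k<d_r$, so none occurs.
\end{proof}

\subsection{Sharp Bounds of Wild Degrees}

Let $P$ be a Sylow $p$-subgroup of $G$, and let $t$ be its character on $N$. An element $g$ of order $p$ has $t(g)=22-kp$, where
\begin{equation}\label{eq:k}
\frac{24}{p+1}\le k\le\frac{20}{p-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:wild}]
\emph{The case $p\ge13$.} No integer $k$ satisfies \eqref{eq:k}, so $P=1$.

\smallskip
\emph{The cases $p=11,7,5$.} For $p=11$ and $p=7$, the bound $r\le20$ excludes elements of order $p^2$. By \eqref{eq:k}, every $g\ne1$ in $P$ then has $t(g)=0$ and $t(g)=1$ respectively. For $p=5$, an element of order $5$ has $t(g)\in\{2,-3\}$. An element of larger order has characteristic polynomial $\Phi_{25}$ on $S$, so $t(g)=2$.

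Thus the virtual characters $t$, $t-1$ and $(t-2)(t+3)$ vanish on $P\setminus\{1\}$ in the three respective cases. The sum of a virtual character over $P$ is divisible by $|P|$. Hence $|P|$ divides $22$, $21$ and $20\cdot25$ respectively, as required.

\smallskip
\emph{The case $p=3$.} We first find a subgroup $Q\le P$ of index at most $3$ with $\rank N^Q\ge4$. The rank of $N^P$ is positive by (K3) and even by Lemma \ref{lem:parity}. If it is at least $4$, take $Q=P$. Otherwise $S_P(N)\otimes\BC$ has dimension $20$ and no trivial constituent. Its nonlinear irreducible constituents have degree divisible by $3$. Since the representation is rational, its linear constituents of order at least $9$ come in full Galois orbits, whose lengths are divisible by $3$. As $3\nmid20$, some linear character $\lambda$ of order $3$ occurs, together with its conjugate. Take $Q=\ker\lambda$.

Now $\chi=t|_Q-4$ is the character of a rational representation of $Q$ of dimension $18$. We claim that
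\begin{equation}\label{eq:chi}
-9\le\chi(g)\le0\qquad\text{for all }g\in Q\setminus\{1\}.
\end{equation}
The characteristic polynomial of $g$ in this representation is either $\Phi_{27}$, in which case $\chi(g)=0$, or $\Phi_9^a\Phi_3^b\Phi_1^{18-6a-2b}$. In the latter case
\[
\chi(g)=18-6a-3b\ge-b\ge-9.
\]
If $a=0$, then $b\ge6$ by \eqref{eq:k}, so $\chi(g)\le0$. If $a>0$, then \eqref{eq:k} applied to $g^3$ gives $3a\ge6$. So $\chi(g)>0$ would force $a=2$ and $b\le1$. The element $g$ would then have $r\in\{12,14\}$ and $3^k\le27$, contrary to Lemma \ref{lem:packing}. This proves \eqref{eq:chi}.

Finally, the inequalities $\langle\chi,\chi\rangle\ge1$, $\langle\chi,1\rangle\ge0$ and \eqref{eq:chi} give in turn
\[
|Q|\le\sum_{g\in Q}\chi(g)^2\le\sum_{g\in Q}\chi(g)\bigl(\chi(g)+9\bigr)\le18\cdot27<3^6.
\]
Therefore $|Q|\le3^5$ and $|P|\le3^6$.
\end{proof}

\begin{thebibliography}{GGOV24}

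\bibitem[Art74]{Art74}
M.~Artin.
\newblock Supersingular K3 surfaces.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 7:543--567, 1974.

\bibitem[AS26]{AS26}
A.~Auel and S.~Shaikh.
\newblock A cyclotomic Artin--Tate formula and sphere packing for K3 surfaces.
\newblock arXiv:2611.13468, 2026.

\bibitem[Bli04]{Bli04}
H.~F. Blichfeldt.
\newblock On the order of linear homogeneous groups. II.
\newblock {\em Trans. Amer. Math. Soc.}, 5(3):310--325, 1904.

\bibitem[Bou68]{Bou68}
N.~Bourbaki.
\newblock {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}.
\newblock Hermann, Paris, 1968.

\bibitem[CE03]{CE03}
H.~Cohn and N.~Elkies.
\newblock New upper bounds on sphere packings I.
\newblock {\em Ann. of Math. (2)}, 157:689--714, 2003.

\bibitem[CS99]{CS99}
J.~H. Conway and N.~J.~A. Sloane.
\newblock {\em Sphere packings, lattices and groups}.
\newblock Springer, New York, third edition, 1999.

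\bibitem[DK09a]{DK09}
I.~Dolgachev and J.~Keum.
\newblock Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic.
\newblock {\em Ann. of Math. (2)}, 169:269--313, 2009.

\bibitem[DK09b]{DK09J}
I.~Dolgachev and J.~Keum.
\newblock K3 surfaces with a symplectic automorphism of order 11.
\newblock {\em J. Eur. Math. Soc.}, 11(4):799--818, 2009.

\bibitem[FWZ26]{FWZ26}
J.~Fu, S.~Wang, and Z.~Zheng.
\newblock Finite symplectic automorphisms of hyperk\"ahler manifolds of $K3^{[n]}$-type act trivially on discriminant groups.
\newblock arXiv:2610.35916, 2026.

\bibitem[GGOV24]{GGOV24}
L.~Giovenzana, A.~Grossi, C.~Onorati, and D.~C. Veniani.
\newblock Symplectic rigidity of O'Grady's tenfolds.
\newblock {\em Proc. Amer. Math. Soc.}, 152, 2024.

\bibitem[HM16]{HM16}
G.~H\"ohn and G.~Mason.
\newblock The 290 fixed-point sublattices of the Leech lattice.
\newblock {\em J. Algebra}, 448:618--637, 2016.

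\bibitem[Jan16]{Jan16}
J.~Jang.
\newblock The representations of the automorphism groups and the Frobenius invariants of K3 surfaces.
\newblock {\em Michigan Math. J.}, 65(1):147--163, 2016.

\bibitem[Muk88]{Muk88}
S.~Mukai.
\newblock Finite groups of automorphisms of K3 surfaces and the Mathieu group.
\newblock {\em Invent. Math.}, 94(1):183--221, 1988.

\bibitem[Nuk26]{Nuk26}
H.~Nukui.
\newblock Classification of finite symplectic automorphism groups of K3 surfaces in characteristic 5.
\newblock arXiv:2612.51070.

\bibitem[Nyg81]{Nyg80}
N.~O. Nygaard.
\newblock Higher de Rham--Witt complexes of supersingular K3 surfaces.
\newblock {\em Compositio Math.}, 42(2):245--271, 1980/81.

\bibitem[OS24]{OS24}
H.~Ohashi and M.~Sch\"utt.
\newblock Finite symplectic automorphism groups of supersingular K3 surfaces.
\newblock arXiv:2405.06341, 2024.

\bibitem[Rog58]{Rog58}
C.~A. Rogers.
\newblock The packing of equal spheres.
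\newblock {\em Proc. London Math. Soc. (3)}, 8:609--620, 1958.

\bibitem[RS81]{RS81}
A.~N. Rudakov and I.~R. Shafarevich.
\newblock Surfaces of type K3 over fields of finite characteristic.
\newblock {\em Itogi Nauki i Tekhniki, Sovrem. Probl. Mat.}, 18:115--207, 1981.

\bibitem[Ste75]{Ste75}
R.~Steinberg.
\newblock Torsion in reductive groups.
\newblock {\em Adv. Math.}, 15:63--92, 1975.

\bibitem[WZ24]{WZ24}
B.~Wang and Z.~Zheng.
\newblock Finite groups of symplectic automorphisms of supersingular K3 surfaces in odd characteristics.
\newblock arXiv:2406.14499, 2024.

\bibitem[WZ26]{WZ26}
B.~Wang and Z.~Zheng.
\newblock Finite symplectic automorphism groups of K3 surfaces in characteristic seven.
\newblock arXiv:2610.25251, 2026.

\end{thebibliography}
\end{document}
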